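\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Elementary shadowing for NLS / GP]
{An elementary proof of long time shadowing near the symmetry breaking
bifurcation for NLS / GP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing cubic nonlinear Schr\"odinger / Gross-Pitaevskii
equation on the line with a symmetric double well. Marzuola and Weinstein
showed that small periodic orbits of its two-mode truncation, near the
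symmetry breaking point, are shadowed by solutions of the full equation for
many periods. We give a short proof of their theorem. The radiation is bounded
by one energy identity, and the two modes by the fact that a periodic orbit of
an area preserving planar flow has a unipotent monodromy matrix. No dispersive
estimate is used. The proof removes their hypothesis on the fundamental matrix
and enlarges the range of the scaling exponent from $7/9<\gamma<1$ to
$2/3<\gamma<1$.
\end{abstract}

\maketitle

\section{Introduction and Outline}\label{sec:intro}

The nonlinear Schr\"odinger / Gross-Pitaevskii equation (NLS/GP)
\begin{equation}\label{nls}
i\partial_t u=Hu-|u|^2u,\qquad H=-\partial_x^2+V(x),\qquad x\in\RR,
\end{equation}
with a double well $V$, describes light in a pair of parallel wave guides, or
a condensate in a pair of traps. The basic example is
\begin{equation}\label{VL}
V_L(x)=V_0(x-L)+V_0(x+L),\qquad L\gg1,
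\end{equation}
where $V_0$ is an even, rapidly decaying well with one bound state. Then $H$
has an even and an odd eigenfunction, $\psi_0$ and $\psi_1$, with nearly equal
eigenvalues $\Omega_0<\Omega_1<0$. When the power $N=\int|u|^2$ crosses a
threshold of order $\Omega_1-\Omega_0$, the symmetric nonlinear ground state
loses its stability to two asymmetric states \cite{KKSW}.

The same bifurcation occurs in the truncation of \eqref{nls} to the span of
$\psi_0$ and $\psi_1$, whose stable equilibria are surrounded by periodic
orbits. The main theorem of Marzuola and Weinstein \cite{MW} says that small
orbits of this kind are shadowed by solutions of NLS/GP. Their proof combines
$W^{k,p}$ bounds for wave operators, Strichartz estimates, explicit linearized
propagators, and a contraction argument with eighteen model terms. Goodman,
Marzuola and Weinstein \cite{GMW} applied that argument to orbits outside the
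separatrix. Curran, Marangell, Marzuola, Muda and Susanto \cite{CMMMS} recently
adapted it to the cubic-quintic equation.
{\it The purpose of this paper is to prove the theorem of \cite{MW} using only
conservation laws and a $2\times2$ matrix identity.}

Several related results already avoid dispersive estimates. For semiclassical
wells, the two-mode approximation was justified on the time scale of the linear
beats in \cite{GMS,Sac}. Bambusi and Sacchetti used energy conservation to
confine solutions near the two-mode space \cite{BS1}, and constructed an almost
invariant manifold for trapping potentials \cite{BS2}. Pelinovsky and Phan
\cite{PP} justified a Duffing normal form at the bifurcation by modulating the
nonlinear bound state and its linearized modes and applying Gronwall's
inequality. Their theorem concerns a fixed potential and a bounded interval of
the slow time. In \cite{MW} the wells separate and the number of periods tends
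to infinity.

The paper is organized as follows.
\begin{enumerate}
\item In section \ref{sec:system} we write the equations for the two modes as a
planar system, forced by the radiation $R$.
\item In section \ref{sec:orbits} we pass to the Duffing scaling, as in
\cite{PP}, and show that a forcing of size $\mu$ displaces a periodic orbit by
$O(\mu S^2)$ in time $S$. The mechanism is classical Floquet theory. It is
familiar as the quadratic error growth of numerical integrators along periodic
orbits; see \cite{CH}.
\item In section \ref{sec:ansatz} we prove
$\|R(t)\|_{H^1}\lesssim N^{3/2}(1+Nt)$. The energy argument of \cite{BS1} would
give $O(N)$. We improve on this, for the times needed, by subtracting the almost
conserved energy of the two-mode part. Subtractions of this kind are standard
in soliton dynamics; see \cite{FGJS}.
\item In section \ref{sec:main} we insert the bound of section \ref{sec:ansatz}
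into that of section \ref{sec:orbits}. Informally, the result is:

\smallskip
\noindent{\bf Theorem:} Near the bifurcation, let an orbit of the truncation
have amplitude and period at most of their natural sizes. Then the solution of
NLS/GP with the same data follows it, up to a phase, for a number of periods
which is a negative power of the distance to the bifurcation.
\smallskip

\noindent The precise version is Theorem \ref{thm:main}.
\item Section \ref{sec:conclusion} has closing comments. Appendix \ref{sec:app}
checks that the constants do not depend on the well separation.
\end{enumerate}

\subsection{Notation and assumptions}\label{sec:notation}
\begin{enumerate}
\item We write $\la h_1,h_2\ra=\int h_1\bar h_2$, $\|h\|=\|h\|_{L^2}$ and
$f(h)=|h|^2h$.
\item A constant $C_0\ge1$ is fixed. The potential is a real even $L^1$
function, or finite measure, with $\int|V|\le C_0$, and $H$ is defined by its
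quadratic form on $H^1$. The negative spectrum of $H$ consists of two simple
eigenvalues $\Omega_0<\Omega_1$, with $\Omega_0\le-1/C_0$. The eigenfunctions
$\psi_0$ (even) and $\psi_1$ (odd) are real and normalized. The potentials of
\cite{MW} satisfy these conditions with $C_0$ independent of $L$; see Appendix
\ref{sec:app}.
\item $P$ is the orthogonal projection onto the span of $\psi_0,\psi_1$, and
$P_c=1-P$. We put $\Omega_{10}=\Omega_1-\Omega_0$ and
\[
\Lambda=H-\Omega_0,\qquad Q(h)=\la\Lambda h,h\ra,\qquad
\cE(h)=Q(h)-\tfrac12\|h\|_{L^4}^4,
\]
\[
a_0=\int\psi_0^4,\qquad a_1=\int\psi_1^4,\qquad b=\int\psi_0^2\psi_1^2,
\qquad N_{cr}=\frac{\Omega_{10}}{3b-a_0}.
\]
The number $N_{cr}$ is the threshold of the truncation, called $N_{cr}^{FD}$ in
\cite{MW}.
\item Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $C_0$ and
on the exponents $\gamma,\epsilon$ below. The parameter $\tau>0$ is always
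small in terms of these.
\end{enumerate}

\section{NLS/GP as two oscillators coupled to a field}\label{sec:system}

The only result on NLS/GP that we quote is its $H^1$ well-posedness
\cite[Chapters 3 and 6]{Caz}: for $u_0\in H^1(\RR)$, equation \eqref{nls} has a
unique solution $u\in C(\RR;H^1)\cap C^1(\RR;H^{-1})$ with $u(0)=u_0$, and its
power and energy are conserved. Hence $\|u\|$ and $\cE(u)$ are constant.

From now on $u_0\in\Ran P$ and $N=\|u_0\|^2$. For a fixed $\gamma\in(0,1)$ we
work in the regime
\begin{equation}\label{regime}
N_{cr}=\tau^\gamma,\qquad |N-N_{cr}|\le\tau .
\end{equation}
The following routine bounds are proved in Appendix \ref{sec:app}:
\begin{gather}
Q(h)\simeq\|h\|_{H^1}^2\quad\text{for }h\in H^1\cap\Ran P_c,\label{coercive}\\
\|\psi_j\|_{L^\infty}\lesssim1,\qquad a_0,a_1\lesssim1,\qquad b\simeq1,\qquad
\Omega_{10}\lesssim N,\qquad \|u(t)\|_{L^\infty}\lesssim N^{1/2}.\label{routine}
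\end{gather}

Write $e^{i\Omega_0t}u=v+r$, with $v\in\Ran P$ and $r\in\Ran P_c$. Applying $P$
to \eqref{nls} gives
\begin{equation}\label{veq}
i\dot v=X(v)+g,\qquad X(v)=\Lambda v-Pf(v),\qquad g=P\big(f(v)-f(v+r)\big).
\end{equation}
Both $v$ and $v+r$ are $O(N^{1/2})$ in $L^2\cap L^\infty$, and
$\|\Lambda v\|\le\Omega_{10}\|v\|$. Therefore
\begin{equation}\label{Xg}
\|X(v)\|\lesssim N^{3/2},\qquad \|g\|\lesssim N\|r\| .
\end{equation}

\subsection{Coordinates modulo the phase}
On any time interval where $\la u,\psi_0\ra\ne0$ we use the coordinates of
\cite{MW},
\begin{equation}\label{coords}
u=e^{i\theta}\,(A\psi_0+z\psi_1+R),\qquad A>0,\quad z=\alpha+i\beta,\quad
R\in\Ran P_c .
\end{equation}
The functions $A,\alpha,\beta,\theta$ are $C^1$, because the
$\la u,\psi_j\ra$ are. Put $\phi=\theta+\Omega_0t$, so that $r=e^{i\phi}R$, and
put $g_j=e^{-i\phi}\la g,\psi_j\ra$. By parity, \eqref{veq} reads
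\begin{equation}\label{Az}
\begin{aligned}
i\dot A-\dot\phi A&=-a_0A^3-bA(z^2+2|z|^2)+g_0,\\
i\dot z-\dot\phi z&=\Omega_{10}z-a_1|z|^2z-bA^2(\bar z+2z)+g_1 .
\end{aligned}
\end{equation}
The real part of the first equation gives
$\dot\phi=a_0A^2+b(3\alpha^2+\beta^2)-A^{-1}\Re g_0$. Substitute this, and then
$A^2=N-|z|^2-\|R\|^2$, into the second. With
\[
p=(3b-a_0)(N_{cr}-N)=O(\tau),\qquad d=4b-a_0-a_1=O(1),
\]
we obtain the planar system
\begin{equation}\label{planar}
\begin{aligned}
\dot\alpha&=\big[\,p+2bN+d\alpha^2+(d-2b)\beta^2\,\big]\beta+e_1,\\
\dot\beta&=-\big[\,p+(d+2b)\alpha^2+d\beta^2\,\big]\alpha+e_2 .
\end{aligned}
\end{equation}
The forcing $e=(e_1,e_2)$ collects the terms containing $g_0$, $g_1$ or
$\|R\|^2$. By \eqref{Xg},
\begin{equation}\label{forcing}
|e|\lesssim(1+|z|/A)\|g\|+|z|\,\|R\|^2\lesssim N\|R\|
\qquad\text{whenever }A^2\ge N/2 .
\end{equation}

\section{Periodic orbits of the finite dimensional truncation}\label{sec:orbits}

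The truncation is the equation $i\dot v=X(v)$, that is, \eqref{Az} with
$g_0=g_1=0$. It conserves $A^2+|z|^2$, and elimination of $\dot\phi$ leaves a
closed system for $(A,\alpha,\beta)$. Let
$\sigma_*=(\tilde A,\tilde\alpha,\tilde\beta)$ be a nonconstant periodic
solution of that system, and put $\tilde z=\tilde\alpha+i\tilde\beta$. We assume
that $\tilde A>0$, that $\tilde A^2+|\tilde z|^2=N$, and that the period $T$ and
the amplitude satisfy
\begin{equation}\label{orbit}
T\le C_0\,\tau^{-\frac{1+\gamma}2},\qquad \sup_t|\tilde z(t)|^2\le C_0\,\tau .
\end{equation}
Then $(\tilde\alpha,\tilde\beta)$ solves \eqref{planar} with $e=0$.

\subsection{Rescaling}\label{sec:scale}
Put $\kappa=\tau/N\le1$ and
\[
s=(N\tau)^{1/2}t,\qquad
Y=(Y_1,Y_2)=\big(\tau^{-1/2}\alpha,\ N^{1/2}\tau^{-1}\beta\big).
\]
System \eqref{planar} becomes
\begin{equation}\label{scaled}
\frac{dY}{ds}=G(Y)+\tau^{-3/2}(\kappa^{1/2}e_1,\,e_2),
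\end{equation}
where
\begin{align*}
G_1&=\big[\,p/N+2b+d\kappa Y_1^2+(d-2b)\kappa^2Y_2^2\,\big]Y_2,\\
G_2&=-\big[\,p/\tau+(d+2b)Y_1^2+d\kappa Y_2^2\,\big]Y_1 .
\end{align*}
Thus $G$ is a divergence free cubic field with coefficients $O(1)$.

The orbit $\sigma_*$ becomes an orbit $Y_*$ of $G$ with period $O(1)$. It also
has size $O(1)$. For the first component this is \eqref{orbit}. For the second,
note that the first bracket in \eqref{planar} equals $2bN+O(\tau)>0$ along
$\sigma_*$, so $\tilde\beta$ vanishes where $\tilde\alpha$ is maximal. The second
equation gives $|\partial_t\tilde\beta|\lesssim\tau^{3/2}$. Hence
$|\tilde\beta|\lesssim\tau^{3/2}T\lesssim\tau N^{-1/2}$, as claimed.

\subsection{Response of a periodic orbit to forcing}
By section \ref{sec:scale}, the next lemma applies to $G$ and $Y_*$ with $B$
independent of $\tau$.

\begin{lem}\label{lem:ode}
Let $B\ge1$. Let $G$ be a divergence free $C^2$ field on $\RR^2$, and $Y_*$ a
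nonconstant periodic solution of $Y'=G(Y)$ with period at most $B$. Assume that
$\|DG\|,\|D^2G\|\le B$ within distance $1$ of the orbit. There is $K\ge1$,
depending only on $B$, with the following property. Suppose that $S\ge1$,
$\mu>0$ and $4K^2S^4\mu<1$. If $Y$ is $C^1$ on $[0,s_1]\subset[0,S]$, with
$Y(0)=Y_*(0)$ and $|Y'-G(Y)|\le\mu$, then
\[
|Y-Y_*|\le2KS^2\mu\qquad\text{on }[0,s_1].
\]
\end{lem}

\begin{proof}
Choose a multiple $\ell\in[B,2B]$ of the period, and let $\Phi(s,s')$ be the
propagator of $\zeta'=DG(Y_*)\zeta$. By Gronwall's inequality,
$\|\Phi(s,s')\|\le e^{2B^2}$ for $0\le s-s'\le\ell$.

The matrix $M=\Phi(s'+\ell,s')$ fixes the nonzero vector $Y_*'(s')$, and
$\det M=1$ because $\operatorname{div}G=0$. So both eigenvalues of $M$ equal $1$,
and
\[
(M-1)^2=0,\qquad M^n=1+n(M-1).
\]
For $s\ge s'$ and $n=\lfloor(s-s')/\ell\rfloor$ we have
$\Phi(s,s')=\Phi(s-n\ell,s')M^n$. Therefore
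\begin{equation}\label{linear-growth}
\|\Phi(s,s')\|\le C(B)\,(1+s-s').
\end{equation}

Let $\zeta=Y-Y_*$. As long as $|\zeta|\le1$, we have
$|\zeta'-DG(Y_*)\zeta|\le\mu+B|\zeta|^2$. Duhamel's formula and
\eqref{linear-growth} then give, for some $K=K(B)\ge1$,
\[
|\zeta(s)|\le KS^2\Big(\mu+\max_{[0,s]}|\zeta|^2\Big).
\]
Put $\lambda=2KS^2\mu$, so that $\lambda^2<\mu<1$. At a first time with
$|\zeta|=\lambda$ we would have $\lambda\le KS^2(\mu+\lambda^2)<\lambda$. Hence
there is no such time.
\end{proof}

\section{The ansatz and the size of the radiation}\label{sec:ansatz}

Take the initial data
\begin{equation}\label{data}
u_0=e^{i\theta(0)}\big(\tilde A(0)\psi_0+\tilde z(0)\psi_1\big),\qquad
\theta(0)\in\RR .
\end{equation}
The ansatz of \cite{MW} is \eqref{coords} with
\[
(A,\alpha,\beta)=\sigma_*+\eta,\qquad \eta=(\eta_A,\eta_\alpha,\eta_\beta),
\qquad R=\tilde R+w .
\]
Here $\tilde R$ is the field driven by the orbit. With
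$m=a_0\tilde A^2+b(3\tilde\alpha^2+\tilde\beta^2)$, it is defined
by\footnote{The source term is printed with the opposite sign in \cite{MW}. That
choice replaces $\tilde R$ by $-\tilde R$ and affects none of the estimates
below.}
\begin{equation}\label{tildeR}
i\partial_t\tilde R=(\Lambda+m)\tilde R-P_cf(\tilde A\psi_0+\tilde z\psi_1),
\qquad \tilde R(0)=0 .
\end{equation}
The next estimate is stated for $r=e^{i\Omega_0t}P_cu$, which is defined for all
time and agrees with $R$ up to a phase.

\begin{prop}\label{prop:rad}
For all $t\ge0$,
\[
\|r(t)\|_{H^1}+\|\tilde R(t)\|_{H^1}\lesssim N^{3/2}(1+Nt).
\]
\end{prop}

\begin{proof}
By \eqref{veq} and \eqref{Xg}, the energy of the two-mode part varies slowly:
\[
\frac d{dt}\cE(v)=2\Re\la\dot v,X(v)\ra=2\Im\la g,X(v)\ra
=O\big(N^{5/2}\|r\|\big).
\]
Since $r(0)=0$, conservation of $\cE$ gives $\cE(v+r)=\cE(v(0))$. Also
$Q(v+r)=Q(v)+Q(r)$. Hence
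\[
Q(r)=\big[\cE(v(0))-\cE(v)\big]
+\tfrac12\big[\|v+r\|_{L^4}^4-\|v\|_{L^4}^4\big].
\]
The last bracket is $O(N^{3/2}\|r\|)$, since $v$ and $v+r$ are $O(N^{1/2})$ in
$L^6$. By \eqref{coercive}, the quantity $D=\max_{[0,t]}\|r\|_{H^1}$ therefore
satisfies $D^2\lesssim(N^{5/2}t+N^{3/2})D$. This is the bound for $r$.

For $\tilde R$ we integrate by parts once in time, as in \cite{MW}. Put
\[
\tilde\phi=\int_0^tm,\qquad
\tilde v=e^{i\tilde\phi}(\tilde A\psi_0+\tilde z\psi_1),\qquad
\tilde r=e^{i\tilde\phi}\tilde R,\qquad k=\Lambda^{-1}P_cf(\tilde v).
\]
Equation \eqref{tildeR} becomes $i\partial_t\tilde r=\Lambda(\tilde r-k)$, so
\begin{equation}\label{parts}
\tilde r(t)=k(t)-e^{-it\Lambda}k(0)-\int_0^te^{-i(t-t')\Lambda}\dot k(t')\,dt'.
\end{equation}
The group $e^{-it\Lambda}$ preserves $Q$, and $\Lambda\ge1/C_0$ on $\Ran P_c$.
By \eqref{coercive}, the maps $e^{-it\Lambda}:H^1\to H^1$ and
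$\Lambda^{-1}:L^2\to H^1$ have norms $O(1)$ on that subspace. Moreover
$i\partial_t\tilde v=X(\tilde v)$ and $\|\tilde v\|^2=N$, so
$\|\partial_t\tilde v\|\lesssim N^{3/2}$. Thus $\|k\|_{H^1}\lesssim N^{3/2}$ and
$\|\dot k\|_{H^1}\lesssim N^{5/2}$, and \eqref{parts} gives the bound for
$\tilde R$.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Statement of the theorem}

\begin{thm}\label{thm:main}
Let $C_0\ge1$, $\frac23<\gamma<1$ and $0<\epsilon<\frac{3\gamma-2}5$, and put
\[
\delta_1=\min\Big\{3\gamma-2-3\epsilon,\ \frac{15\gamma-9-10\epsilon}8\Big\}>0 .
\]
There is $\tau_0>0$ such that the following holds for $0<\tau<\tau_0$.

Let $V$ be as in section \ref{sec:notation}, and assume \eqref{regime}. Let
$\sigma_*=(\tilde A,\tilde\alpha,\tilde\beta)$, $\tilde A>0$, be a nonconstant
periodic solution of the truncation, of power $N$ and period $T$, which
satisfies \eqref{orbit}. Then on $I=[0,T\tau^{-\epsilon}]$ the solution of
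\eqref{nls} with data \eqref{data} has the form
\[
u=e^{i\theta}\Big((\tilde A+\eta_A)\psi_0
+\big[(\tilde\alpha+\eta_\alpha)+i(\tilde\beta+\eta_\beta)\big]\psi_1
+\tilde R+w\Big),
\]
where $\tilde R$ solves \eqref{tildeR}, $\eta,\theta\in C^1(I)$,
$w\in C(I;H^1)$, and
\begin{equation}\label{main}
\|\eta\|_{L^\infty(I)}+\|w\|_{L^\infty(I;H^1)}+\|w\|_{L^4(I;L^\infty)}
\lesssim\tau^{\frac12+\delta_1}.
\end{equation}
\end{thm}

\begin{rem}[Comparison with \cite{MW}]
Hypotheses (1) and (3) of \cite[Theorem 1]{MW}, on the period and the amplitude,
imply \eqref{orbit} on both sides of the bifurcation. Hypothesis (2), on the
fundamental matrix, is not needed.

Every pair of exponents allowed by the proof in \cite{MW} is also covered. That
proof requires $\epsilon<\frac{9\gamma-7}{14}$, and its $\delta_1$ is less than
$\gamma-\frac12-\epsilon$. For $\frac79<\gamma<1$,
\[
\frac{9\gamma-7}{14}<\min\Big\{\frac{3\gamma-2}5,\ \gamma-\frac34,\
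\frac{7\gamma-5}2\Big\}.
\]
The first entry shows that Theorem \ref{thm:main} applies. The other two show
that our $\delta_1$ exceeds $\gamma-\frac12-\epsilon$.
\end{rem}

\subsection{Proof of the theorem}

Put $\rho=\tau^{2\gamma-\frac12-\epsilon}$. Since $\gamma<1$, we have
$\rho\le\tau^{3\gamma-\frac32-3\epsilon}\le\tau^{\frac12+\delta_1}$. Since
$N\simeq\tau^\gamma$ and $|I|\lesssim\tau^{-\frac{1+\gamma}2-\epsilon}$,
Proposition \ref{prop:rad} gives
\begin{equation}\label{rho}
\|r(t)\|_{H^1}+\|\tilde R(t)\|_{H^1}\lesssim\rho,\qquad t\in I .
\end{equation}

At $t=0$ we have $|\la u,\psi_0\ra|^2=N-O(\tau)>N/2$. Let $[0,t_1]$ be the
largest initial subinterval of $I$ on which $|\la u,\psi_0\ra|^2\ge N/2$. The
coordinates \eqref{coords} are defined there. By \eqref{forcing},
\eqref{scaled} and \eqref{rho}, the rescaled solution $Y$ is as in Lemma
\ref{lem:ode}, with
\[
\mu\simeq\tau^{-3/2}N\rho\simeq\tau^{3\gamma-2-\epsilon},\qquad
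S=B\tau^{-\epsilon}.
\]
The smallness condition of the lemma holds because
$S^4\mu\simeq\tau^{3\gamma-2-5\epsilon}\to0$. Hence, on $[0,t_1]$,
\[
|z-\tilde z|\le\tau^{1/2}|Y-Y_*|\lesssim\tau^{\frac12+3\gamma-2-3\epsilon}
\le\tau^{\frac12+\delta_1}.
\]
In particular $A^2=N-|z|^2-\|R\|^2=N-O(\tau)>N/2$ at $t_1$. By continuity,
$[0,t_1]=I$. Conservation of power also gives
\[
|\eta_A|=\frac{\big||\tilde z|^2-|z|^2-\|R\|^2\big|}{A+\tilde A}
\lesssim|z-\tilde z|+\|R\|\lesssim\tau^{\frac12+\delta_1}.
\]
Finally, $w=R-\tilde R$ satisfies $\|w\|_{L^\infty(I;H^1)}\lesssim\rho$ by
\eqref{rho}. The embedding $H^1\subset L^\infty$ then yields
\[
\|w\|_{L^4(I;L^\infty)}\lesssim|I|^{1/4}\rho
\lesssim\tau^{\frac12+\frac{15\gamma-9-10\epsilon}8}\le\tau^{\frac12+\delta_1}.
\]
This proves \eqref{main}. \qed

\begin{rem}[Equilibria]
The theorem also holds when $\sigma_*$ is an elliptic equilibrium, with any
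$T>0$ for which \eqref{orbit} holds. In that case $J=DG(Y_*)$ has trace $0$ and
determinant $\nu^2>0$. So $e^{sJ}=\cos\nu s+\nu^{-1}(\sin\nu s)J$ has norm at most
$1+Bs$, which is \eqref{linear-growth}. The rest of the proof is unchanged.
\end{rem}

\begin{rem}[The coefficients]
To shorten formulas, \cite{MW} sets $a_0=a_1=b=1$. With those values our
truncation is theirs and $N_{cr}=\Omega_{10}/2$. We have kept the integrals, as
in \cite{CMMMS}, so that \eqref{Az} is exact. One may also use the unit values to
define $\sigma_*$, $m$ and $N_{cr}$ when the true integrals are only
$1+O(\tau^{(3\gamma-1)/2})$. The discrepancy adds
$O(\tau^{(3\gamma-1)/2}N^{3/2})=O(N\rho)$ to $e$, and the bound for $\tilde R$
uses only $\|\tilde v\|^2=N$ and $\|\partial_t\tilde v\|\lesssim N^{3/2}$. So the
same proof applies.
\end{rem}

\section{Conclusion and discussion}\label{sec:conclusion}

On the time scale of \cite{MW}, the continuous spectrum matters only through its
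distance from $\Omega_0$. That gap bounds the radiation before anything is known
about the motion of the two modes, so no coupled fixed point problem arises. For
the same reason $V$ needs no smoothness or weighted decay, and double delta
wells are covered directly. Condition \eqref{orbit} does not distinguish the two
sides of the separatrix, so the theorem also applies to the tunneling orbits of
\cite{GMW} which obey these period and amplitude bounds.

Like the original statement, \eqref{main} does not assert that $w$ is smaller
than $\tilde R$. The argument also gives no information on the radiation
damping, as $t\to\infty$, which is conjectured in \cite{MW}.

\appendix

\section{Estimates uniform in the well separation}\label{sec:app}

We prove \eqref{coercive} and \eqref{routine}. From
$\|h\|_{L^\infty}^2\le\|h\|\,\|h'\|$ we get
\[
\Big|\int V|h|^2\Big|\le C_0\|h\|_{L^\infty}^2
\le\tfrac12\|h'\|^2+\tfrac12C_0^2\|h\|^2 .
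\]
Hence $|\Omega_0|\le C_0^2/2$ and, since $Q\ge0$,
\begin{equation}\label{form}
Q(h)+\|h\|^2\simeq\|h\|_{H^1}^2,\qquad h\in H^1 .
\end{equation}
On $\Ran P_c$ we have $H\ge0$, so $Q(h)\ge\|h\|^2/C_0$. This proves
\eqref{coercive}.

Since $Q(\psi_j)\le|\Omega_0|$, \eqref{form} gives $\|\psi_j\|_{H^1}\lesssim1$.
So $\|\psi_j\|_{L^\infty}$, $a_0$, $a_1$ and $b$ are $O(1)$. Next,
\[
C_0^{-1}\le-\Omega_0\le-\int V\psi_0^2\le C_0\|\psi_0\|_{L^\infty}^2,\qquad
\|\psi_0\|_{L^\infty}^3\le3\int\psi_0^2|\psi_0'|\lesssim a_0^{1/2},
\]
so $a_0\gtrsim1$. By \eqref{regime}, $N_{cr}>0$. Thus $b>a_0/3\gtrsim1$, and
$\Omega_{10}=(3b-a_0)N_{cr}\lesssim N$.

Finally, $\cE(u)=\cE(u_0)\le\Omega_{10}N\lesssim N$. By \eqref{form},
\[
\|u\|_{H^1}^2\lesssim N+\|u\|_{L^4}^4\le N+N^{3/2}\|u\|_{H^1}.
\]
As $N\le1$, this gives $\|u\|_{L^\infty}\le\|u\|_{H^1}\lesssim N^{1/2}$.

It remains to check the assumptions of section \ref{sec:notation} for the wells
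\eqref{VL}. That $\psi_0$ and $\psi_1$ are the only bound states is a standing
assumption of \cite{MW}, and $\int|V_L|\le2\int|V_0|$. If $\omega<0$ is the
eigenvalue of the single well, a translate of its eigenfunction is a trial
function showing $\Omega_0\le\omega+o(1)$ as $L\to\infty$. So one $C_0$ serves
for all large $L$.

\begin{thebibliography}{99}

\bibitem{BS1} D. Bambusi and A. Sacchetti,
{\it Stability of spectral eigenspaces in nonlinear Schr\"odinger equations},
arXiv:math-ph/0608010.

\bibitem{BS2} D. Bambusi and A. Sacchetti,
{\it Exponential times in the one-dimensional Gross-Pitaevskii equation with
multiple well potential}, Comm. Math. Phys. {\bf 275} (2007), 1--36;
arXiv:math-ph/0609083.

\bibitem{CH} M.P. Calvo and E. Hairer,
{\it Accurate long-term integration of dynamical systems},
Appl. Numer. Math. {\bf 18} (1995), 95--105.

\bibitem{Caz} T. Cazenave, {\it Semilinear Schr\"odinger Equations},
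Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CMMMS} M. Curran, R. Marangell, J.L. Marzuola, Y. Muda and H. Susanto,
{\it Coupled-mode reductions in the cubic-quintic NLS with a double-well
potential}, arXiv:2612.01005.

\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B.L.G. Jonsson and I.M. Sigal,
{\it Solitary wave dynamics in an external potential},
Comm. Math. Phys. {\bf 250} (2004), 613--642.

\bibitem{GMW} R.H. Goodman, J.L. Marzuola and M.I. Weinstein,
{\it Self-trapping and Josephson tunneling solutions to the nonlinear
Schr\"odinger / Gross-Pitaevskii equation},
Discrete Contin. Dyn. Syst. {\bf 35} (2015), 225--246; arXiv:1311.6715.

\bibitem{GMS} V. Grecchi, A. Martinez and A. Sacchetti,
{\it Destruction of the beating effect for a non-linear Schr\"odinger equation},
Comm. Math. Phys. {\bf 227} (2002), 191--209.

\bibitem{KKSW} E.W. Kirr, P.G. Kevrekidis, E. Shlizerman and M.I. Weinstein,
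{\it Symmetry-breaking bifurcation in nonlinear Schr\"odinger /
Gross-Pitaevskii equations}, SIAM J. Math. Anal. {\bf 40} (2008), 566--604;
arXiv:nlin/0702038.

\bibitem{MW} J.L. Marzuola and M.I. Weinstein,
{\it Long time dynamics near the symmetry breaking bifurcation for nonlinear
Schr\"odinger / Gross-Pitaevskii equations},
Discrete Contin. Dyn. Syst. {\bf 28} (2010), 1505--1554; arXiv:0912.1706.
Theorem numbers refer to the arXiv version.

\bibitem{PP} D.E. Pelinovsky and T. Phan,
{\it Normal form for the symmetry-breaking bifurcation in the nonlinear
Schr\"odinger equation}, J. Differential Equations {\bf 253} (2012), 2796--2824;
arXiv:1101.5402.

\bibitem{Sac} A. Sacchetti,
{\it Nonlinear time-dependent one-dimensional Schr\"odinger equation with
double-well potential}, SIAM J. Math. Anal. {\bf 35} (2004), 1160--1176;
arXiv:math-ph/0212024.

\end{thebibliography}

\end{document}
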